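\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\cC}{{\cal C}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}
\title{Non-Singlet $D^{*\pm}$ Fragmentation across the Bottom Threshold at N$^3$LO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The evolution of the $D^{*\pm}$ fragmentation functions from the charm scale to the $Z$-boson pole crosses the bottom threshold, where the matching conditions have so far been known through two loops. We determine the three-loop matching condition in the flavour non-singlet sector. Using analyticity and unitarity, we show that direct continuation from a parton density to a fragmentation function misses only the squared discontinuity of an amplitude, and that this remainder vanishes in the case at hand. The timelike kernel then follows in closed form from the published spacelike one. Its ultraviolet poles reproduce all $n_f$-dependent terms of the three-loop timelike splitting function relevant to $D^{*\pm}$ production. The result completes the perturbative input for a leading-power description of non-singlet $D^{*\pm}$ production in $e^+e^-$ annihilation at next-to-next-to-next-to-leading order, on both sides of the bottom threshold.
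\end{abstract}

\section{Introduction}

Binnewies, Kniehl and Kramer \cite{BKK} showed that one set of fragmentation functions (FF's), fitted to LEP1 data and evolved at next-to-leading order (NLO), accounts for $D^{*\pm}$ production in $e^+e^-$ annihilation between 10 and 91~GeV and for photoproduction at HERA. Later analyses added mass effects and further data \cite{later} and reached next-to-next-to-leading order (NNLO) \cite{SKM,BCS}. The comparison of the spectra at 10.6~GeV and at the $Z$-boson pole has become a test of timelike evolution in its own right, and it shows a tension that is not yet fully understood \cite{BCS,ratio}.

A description covering this energy range needs three perturbative ingredients: $(i)$ the coefficient functions of $e^+e^-$ annihilation; $(ii)$ the timelike splitting functions; $(iii)$ the kernels that convert four-flavour FF's into five-flavour ones at the bottom threshold. The first ingredient is now known at next-to-next-to-next-to-leading order (N$^3$LO) \cite{HXYZ}. In the non-singlet sector, which carries the directly fragmenting charm quark, so is the second \cite{P3}. The third lags one order behind. It was obtained at NLO in \cite{CNO}. At NNLO, the light-quark kernel is due to Biello and Bonino \cite{BB}, and the full set to Biello, Generet and Niggetiedt \cite{BGN}, who leave N$^3$LO to future work.

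The spacelike counterpart of the non-singlet kernel is known at two \cite{Buza} and three loops \cite{Ablinger}, which suggests analytic continuation in the manner of Drell, Levy and Yan \cite{DLY}. For splitting functions, this works at two loops \cite{CFP} but fails at three \cite{MMV}. Chen, Yang, Zhu and Zhu \cite{CYZZ} traced the failure to the fact that an amplitude and its complex conjugate must be continued in opposite directions. They repaired it by computing the offending cuts separately, and the same strategy was used in \cite{HXYZ}. Obstructions to crossing are discussed from other points of view in \cite{CGHM,Venkata}. The massive three-loop result of \cite{Ablinger} was obtained from uncut diagrams, so that its individual cuts are not available.

The aim of this paper is to obtain the three-loop timelike kernel without these cuts. We take from \cite{CYZZ} the idea of continuing amplitudes. We add the observation that unitarity combines all corrections to the direct continuation into a single square, which vanishes in the non-singlet channels. To our knowledge, neither this identity nor the resulting kernel has been given before. The work is analytic, and no new fit is made.

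The paper proceeds as follows. Section~2 derives the crossing relation for the bare kernels. In Section~3, we perform the mass factorization, arrive at our main result, Eq.~(\ref{main}), and test it. Section~4 assembles the N$^3$LO description of $D^{*\pm}$ production, and Section~5 contains our conclusions. The continuation rules and the splitting functions are collected in the Appendix.

\section{Crossing from Spacelike to Timelike Kinematics}

We consider QCD with $n_l$ massless quarks and one quark $h$ of pole mass $m$, in $d=4-2\epsilon$ dimensions, and put $a=\alpha_s/(4\pi)$. The bare matching kernels are the bare parton densities and FF's of massless on-shell partons in this theory \cite{BGN,Buza}. All contributions that do not involve $m$ are scaleless and vanish, apart from the Born term. We work order by order in perturbation theory through ${\cal O}(a^3)$. As usual, dimensionally regularized integrations are interchanged with analytic continuation in a domain where the integrand is analytic.

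Let $n$ be lightlike and $k^+=n\cdot k$. Let $\chi=W^\dagger\psi$ be a light-quark field with a future-pointing Wilson line along $n$. We fix a lightlike momentum $p_0$ with $p_0^+=1$ and denote by $M_X(\rho)$ the amplitude $\langle X\,{\rm out}|\chi(0)|q(\rho p_0)\rangle$, with the factor $\sqrt\rho$ of the external spinor removed. Here $q$ may be any light quark or antiquark. For $\rho<0$, the same Feynman integrals give the amplitude for $\chi$ to create $X$ together with $\bar q(|\rho|p_0)$. We introduce the scalar product
\begin{equation}
\langle M,M'\rangle=\frac{1}{4N_c}\sum_X\delta(k_X^+-1)\,\overline M_X\,\gamma^+M'_X ,
\end{equation}
where the sum includes phase space and all spins and colours, and $k_X$ is the total momentum of $X$. By boost invariance, the Collins--Soper definitions \cite{CS} of the bare density $\hat f$ and the bare FF $\hat D$ read, for $0<x,z<1$,
\begin{align}
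\hat f(x)&=\rho\,\|M(\rho)\|^2, & \rho&=\frac{1}{1-x}>1,\label{f}\\
\hat D(z)&=z^{1-2\epsilon}\,|\rho|\,\|M(\rho)\|^2, & \rho&=\frac{1}{1-1/z}<0.\label{D}
\end{align}
In (\ref{D}), we used charge conjugation to pass from antiquark to quark FF's. The direct continuation of a function $f$ given on $0<x<1$ is
\begin{equation}
(\cC f)(z)=-z\,\re f(1/z\pm i0).
\end{equation}
The side on which $x=1$ is passed is immaterial if $f$ is real. To compare $\hat D$ with $\cC\hat f$, we need three properties of $M$.

$(i)$ {\it Analyticity.} We treat the Wilson line as an outgoing particle of momentum $\Lambda n$ with $\Lambda\to\infty$. The second Symanzik polynomial of a diagram is a sum of mass terms and of terms $-K^2$ multiplied by non-negative monomials in the Feynman parameters. Here $K$ is the momentum leaving one component of a spanning two-forest, and we may choose the component that does not contain the operator. Then $K=k_I$ or $K=k_I-\rho p_0$, where $k_I$ is a sum of outgoing momenta. In the second case,
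\begin{equation}
-K^2=-k_I^2+2\rho\,p_0\cdot k_I,\qquad p_0\cdot k_I\ge0 .
\end{equation}
The polynomial is therefore $F_0+\rho F_1-i0$, with real $F_0$ and $F_1\ge0$. Propagators outside loops have the same form, and the numerators are polynomials in $\rho$. Hence $M(\rho)$ is analytic for $\im\rho<0$, and its boundary values are the physical amplitudes in both (\ref{f}) and (\ref{D}). The anti-time-ordered amplitude $\widetilde M(\rho)$, in which every $i0$ is reversed, is analytic for $\im\rho>0$.

$(ii)$ {\it Unitarity.} Let $S$ be the scattering operator of the partons $X$ in the presence of an infinite Wilson line through the origin along $n$. It acts also on the colour index of that line. It is unitary, conserves $k_X^+$ and does not depend on $\rho$. We insert $\langle X\,{\rm out}|=\sum_{X'}S_{XX'}\langle X'\,{\rm in}|$ and use that the in and out states of the single parton $q$ coincide. This gives Watson's relation \cite{Watson},
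\begin{equation}
M(\rho)=S\,\widetilde M(\rho),\qquad \rho>1.\label{watson}
\end{equation}
The condition $\rho>1$ excludes disconnected terms, because a state with $k_{X'}^+=1$ cannot contain a parton of momentum $\rho p_0$.

$(iii)$ {\it Time reversal.} For real $\rho$, write $M=\sum_jc_jI_j$ with scalar Feynman-parameter integrals $I_j$ and rational spin and colour structures $c_j$. Then $\widetilde M=\sum_jc_jI_j^*$. Summed over spins and colours, the matrix $\bar c_j\gamma^+c_k$ is real and symmetric. It follows that $\|\widetilde M(\rho)\|=\|M(\rho)\|$ for either sign of $\rho$.

By (\ref{watson}), we may rewrite (\ref{f}) as
\begin{equation}
\hat f(x)=\rho\,\big\langle S\widetilde M(\rho^*),M(\rho)\big\rangle .
\end{equation}
The scalar product is antilinear in its first argument. By $(i)$, the right-hand side is thus analytic for $\im\rho<0$, which is the half-plane $\im x<0$. For $\rho<0$, we define
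\begin{equation}
M_+=M(\rho-i0),\qquad M_-=S\widetilde M(\rho+i0).
\end{equation}
These are the continuations of the same spacelike amplitude through the lower and the upper half-plane. We obtain $(\cC\hat f)(z)=z|\rho|\re\langle M_-,M_+\rangle$, while $\hat D(z)=z^{1-2\epsilon}|\rho|\,\|M_+\|^2$. Since $S$ is unitary, $(iii)$ implies $\|M_-\|=\|M_+\|$. Therefore
\begin{equation}
\hat D(z)-z^{-2\epsilon}(\cC\hat f)(z)=\frac12\,z^{1-2\epsilon}\,|\rho|\,\|M_+-M_-\|^2 .\label{identity}
\end{equation}

Tree amplitudes are rational in $\rho$, so that $M_+=M_-$ at tree level. An amplitude with $r\ge1$ partons in $X$ and $j$ loops is of order $g^{r+2j}$. The right-hand side of (\ref{identity}) thus starts at ${\cal O}(g^6)$, where only $r=j=1$ contributes. By flavour conservation, the single parton is then a gluon. In the corresponding one-loop amplitude, $h$ appears only in the self-energy of the on-shell gluon. This term is a constant times the tree amplitude, and it drops out of $M_+-M_-$. What remains is independent of $m$, and its integral over the transverse momentum of the gluon is scaleless. In every channel that connects two light quarks or antiquarks, we conclude that
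\begin{equation}
\hat D(z)=z^{-2\epsilon}(\cC\hat f)(z)+{\cal O}(a^4),\qquad 0<z<1.\label{bare}
\end{equation}

It remains to address rapidity singularities, which $\epsilon$ does not regulate and which are anticipated in \cite{BGN} at three loops for $z<1$. They arise when a real or virtual gluon, possibly containing a heavy-quark pair, has $k^+\to0$ at fixed transverse momentum. Such a gluon couples eikonally to the total colour charge of the other partons. It causes no recoil, because the transverse momentum at the operator is unconstrained. The residue is therefore the product of a soft factor and a cut contribution of lower order, each with its own transverse integration. Away from the endpoint, both factors are at least of ${\cal O}(a)$, and neither depends on $m$ before ${\cal O}(a^2)$. Through ${\cal O}(a^3)$, one of them is thus scaleless, and the residue vanishes. The parts of $S$ that enter the $m$-dependent terms are tree amplitudes and quark-loop insertions in the single-gluon exchange with the Wilson line, and they have no rapidity singularities. The singularity at the endpoint itself affects only the coefficient of $\delta(1-z)$, which we shall fix by a sum rule.

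\section{Threshold Matching at Three Loops}

Primes refer to the theory with $n_l+1$ active flavours, and $\Delta F=F'-F$. The non-singlet combinations $(q_i\pm\bar q_i)-(q_j\pm\bar q_j)$ of $\overline{\rm MS}$ FF's obey
\begin{equation}
\mu^2\frac{dD}{d\mu^2}=P_T^\pm\otimes D,\qquad D'=A_T^\pm\otimes D .
\end{equation}
The parton densities obey the same equations with the index $T$ replaced by $S$. We suppress the label $\pm$ and expand
\begin{equation}
P=aP_0+a^2P_1+a^3P_2+\dots,\qquad A=\delta(1-z)+a^2A^{(2)}+a^3A^{(3)}+\dots
\end{equation}
The coupling runs as $\mu^2da/d\mu^2=-\epsilon a-\beta_0a^2-\beta_1a^3-\dots$, with
\begin{align}
\beta_0&=\tfrac{11}{3}C_A-t\,n_l, & t&=\tfrac43T_F,\nonumber\\
\beta_1&=\tfrac{34}{3}C_A^2-t_1n_l, & t_1&=\left(\tfrac{20}{3}C_A+4C_F\right)T_F .
\end{align}
We write $\ell=\ln z$ and $p(z)=(1+z^2)/(1-z)$, and restrict ourselves to $z<1$ until further notice. Then $P_0=2C_Fp$, and the two lowest splitting functions satisfy \cite{CFP}
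\begin{equation}
\cC P_0=P_0,\qquad \cC P_{S,1}=P_{T,1}-2\beta_0\,\ell P_0 .\label{two}
\end{equation}

We first take $\mu=m$. The couplings are then related by \cite{CKS}
\begin{equation}
a'=a\left\{1+a\left[\kappa\epsilon+{\cal O}(\epsilon^2)\right]+a^2\left[\delta_2+{\cal O}(\epsilon)\right]\right\},
\qquad \delta_2=\left(15C_F-\tfrac{32}{9}C_A\right)T_F .
\end{equation}
The constant $\kappa=t\zeta_2/2$ will drop out. The bare kernel $\hat A$ and the renormalized one are related by $A=Z'\otimes\hat A\otimes Z^{-1}$, where $\mu^2d\ln Z/d\mu^2=P$. Integrating this equation gives
\begin{equation}
-\ln Z=a\frac{P_0}{\epsilon}+a^2\left(\frac{P_1}{2\epsilon}-\frac{\beta_0P_0}{2\epsilon^2}\right)
+a^3\left(\frac{P_2}{3\epsilon}-\frac{\beta_0P_1+\beta_1P_0}{3\epsilon^2}+\frac{\beta_0^2P_0}{3\epsilon^3}\right).
\end{equation}
The difference $w=\ln Z-\ln Z'$ and the nontrivial part of $A$ both start at ${\cal O}(a^2)$. Hence $\hat A=A+w+{\cal O}(a^4)$, and no convolutions occur. This matters because $\cC$ does not respect convolutions. Equation~(\ref{bare}) becomes
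\begin{equation}
z^{2\epsilon}(A_T+w_T)=\cC(A_S+w_S),\label{master}
\end{equation}
where
\begin{equation}
w=a^2\left(\frac{tP_0}{2\epsilon^2}+\frac{\Delta P_1}{2\epsilon}+\kappa P_0\right)
+a^3\left(\frac{w_3}{\epsilon^3}+\frac{w_2}{\epsilon^2}+\frac{w_1}{\epsilon}+w_0\right)+{\cal O}(\epsilon)
\end{equation}
and
\begin{align}
w_3&=\tfrac13\Delta(\beta_0^2)P_0, & w_2&=-\tfrac13\Delta(\beta_0P_1+\beta_1P_0),\nonumber\\
w_1&=\tfrac13\Delta P_2+(\delta_2-\kappa\beta_0')P_0, & w_0&=\kappa P_1'+c\,P_0 .
\end{align}
The number $c$ comes from the higher terms in the coupling relation and is the same for $S$ and $T$.

At ${\cal O}(a^2)$, the poles of (\ref{master}) cancel by (\ref{two}), and the finite part is $A_T^{(2)}=\cC A_S^{(2)}-\ell\,\Delta P_1-t\ell^2P_0$. Inserting $A_S^{(2)}$ from \cite{Buza}, we find
\begin{equation}
A_T^{(2)}=A_S^{(2)}=C_FT_F\left[p\left(\tfrac23\ell^2+\tfrac{20}{9}\ell+\tfrac{112}{27}\right)+(1-z)\left(\tfrac83\ell+\tfrac{52}{9}\right)\right].\label{A2}
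\end{equation}
This is the order that was computed directly in \cite{BB,BGN}.

At ${\cal O}(a^3)$, the finite part of (\ref{master}) reads
\begin{equation}
A_T^{(3)}=\cC A_S^{(3)}+(\cC w_{S,0}-w_{T,0})-2\ell\,w_{T,1}-2\ell^2w_{T,2}-\tfrac43\ell^3w_3 .
\end{equation}
By (\ref{two}), the bracket equals $-2\kappa\beta_0'\ell P_0$ and cancels the $\kappa$ term of $-2\ell w_{T,1}$. We arrive at our main result,
\begin{equation}
\boxed{\begin{aligned}
A_T^{\pm(3)}(z)={}&-z\,\re A_S^{\pm(3)}(1/z)
-2\ln z\left[\tfrac13\Delta P_{T,2}^\pm+\left(15C_F-\tfrac{32}{9}C_A\right)T_FP_0\right]\\
&+\tfrac23\ln^2z\;\Delta\!\left(\beta_0P_{T,1}^\pm+\beta_1P_0\right)
-\tfrac49\ln^3z\;\Delta(\beta_0^2)\,P_0 .
\end{aligned}}\label{main}
\end{equation}
The functions $A_S^{+(3)}$ and $A_S^{-(3)}$ are the three-loop coefficients of $A_{qq,Q}^{\rm NS,even}(x)$ and $A_{qq,Q}^{\rm NS,odd}(x)$ in Appendix~B of \cite{Ablinger}, taken at $\mu=m$ with the pole mass. At this scale, it does not matter whether one expands in $a$ or in $a'$. These functions are given in terms of harmonic polylogarithms, whose continuation is the mechanical procedure recalled in our Appendix. The splitting functions $P^\pm_{T,2}$ are known from \cite{MMV,MVV}. Thus, (\ref{main}) contains no unknown quantity.

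We now restore the endpoint. Quark-number conservation requires $\int_0^1dz\,A_T^-(z)=1$. The difference $A_T^+-A_T^-$ describes the transition $q\to\bar q$ and has no term proportional to $\delta(1-z)$. The Mellin moments of the complete kernels are therefore
\begin{equation}
A_T^{\pm(k)}(N)=\int_0^1dz\left[z^{N-1}A_T^{\pm(k)}(z)-A_T^{-(k)}(z)\right],\qquad k=2,3,\label{mom}
\end{equation}
with the ordinary functions (\ref{A2}) and (\ref{main}) in the integrand.

The dependence on $L=\ln(\mu^2/m^2)$ follows from $d\ln A_T/dL=P_T'(a')-P_T(a)$ and $a'=a[1+atL+a^2(t^2L^2+t_1L+\delta_2)]$. In the expansion in $a(\mu)$, one has
\begin{align}
A_T^{(2)}(L)={}&A_T^{(2)}+L\,\Delta P_1+\tfrac12tL^2P_0,\nonumber\\
A_T^{(3)}(L)={}&A_T^{(3)}+L\left(\Delta P_{T,2}+\delta_2P_0+2\beta_0A_T^{(2)}\right)\nonumber\\
&+L^2\left(\beta_0\Delta P_1+tP_{T,1}'+\tfrac12t_1P_0\right)+\tfrac13t(\beta_0+t)L^3P_0 .\label{logs}
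\end{align}

The result can be tested in two ways. The first test concerns the three-loop poles of (\ref{master}), which we have not used. The triple and double poles cancel by (\ref{two}). The single pole cancels if and only if the $n_f$-dependent terms of the splitting functions satisfy
\begin{equation}
\cC P_{S,2}-P_{S,2}=(P_{T,2}-P_{S,2})-2\ell\left(\beta_0P_{T,1}+\beta_1P_0\right)+2\ell^2\beta_0^2P_0 .\label{pole}
\end{equation}
In the Appendix, we verify (\ref{pole}) for the plus combination in all three colour factors, $C_AC_Fn_f$, $C_F^2n_f$ and $C_Fn_f^2$. The agreement includes the $\zeta_2$ terms, which are the ones sensitive to phases. The known failure of direct continuation for $P_{T,2}$ lies in an $n_f$-independent term \cite{MMV}, as (\ref{bare}) requires.

The second test concerns the finite part. The $T_F^2$ terms arise from a single gluon with two quark-loop insertions. By a dispersion relation (see, e.g., \cite{HPS}), they are superpositions of the kernel for emitting a gluon of mass $\lambda$, which is proportional to
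\begin{equation}
\Gamma(\epsilon)\,(x\lambda^2)^{-\epsilon}\left[\frac{2x}{1-x}+(1-\epsilon)^2(1-x)\right].
\end{equation}
This tree-level expression is invariant under $z^{-2\epsilon}\cC$. The corresponding counterterms are also equal for $S$ and $T$, so that the $T_F^2$ terms of $A_T^{(3)}$ and $A_S^{(3)}$ must coincide. The published spacelike terms \cite{Ablinger,Behring} can be written as
\begin{align}
A_S^{(3)}\Big|_{T_F^2}=C_FT_F^2\Big\{&(2n_l+1)\Big[p\left(\tfrac{6016}{729}-\tfrac{128}{27}\zeta_3+\tfrac{32}{81}\ell-\tfrac{80}{81}\ell^2-\tfrac{16}{81}\ell^3\right)\nonumber\\
&-(1-z)\left(\tfrac{32}{27}+\tfrac{416}{81}\ell+\tfrac{32}{27}\ell^2\right)\Big]
+p\left(\tfrac{64}{3}\zeta_3-\tfrac{4016}{243}\right)\Big\}.\label{TF2}
\end{align}
Since $p$ and $1-z$ are invariant under $\cC$, the operation $\cC$ merely reverses the sign of $\ell$ in (\ref{TF2}). The terms with explicit logarithms in (\ref{main}) add
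\begin{equation}
(2n_l+1)\,C_FT_F^2\left[p\left(\tfrac{64}{81}\ell-\tfrac{32}{81}\ell^3\right)-\tfrac{832}{81}(1-z)\ell\right].
\end{equation}
This is exactly twice the part of (\ref{TF2}) that is odd in $\ell$. Thus, (\ref{main}) returns (\ref{TF2}), as it must.

\section{\boldmath{$D^{*\pm}$} Production in \boldmath{$e^+e^-$} Annihilation}

We now take $h=b$ and $n_l=4$, and treat charm as a massless parton, as in \cite{BKK}. Let $D_q$ be the FF of the quark $q$ into the sum of $D^{*+}$ and $D^{*-}$ mesons, so that $D_q=D_{\bar q}$. The difference $D_{\rm ns}=D_c-D_u$ is a non-singlet combination of the plus type. It mixes neither with the gluon FF nor with the bottom-quark FF, which contains the $B$-hadron decays. If the light-quark FF's vanish at the starting scale $\mu_0$, as they do in \cite{BKK}, then $D_{\rm ns}(x,\mu_0)$ is the fitted charm-quark input itself.

Let $\Sigma_q(N,s)$ be the $N$th moment of the $D^{*\pm}$ energy spectrum for primary flavour $q$, normalized to the Born cross section. By primary flavour $q$ we mean the contributions in which both electroweak currents couple to the same line of that flavour. The gluon and pure-singlet terms do not depend on $q$. They cancel in $\Sigma_c-\Sigma_u$, which is therefore the charm spectrum with gluon splitting subtracted. Above the bottom threshold,
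\begin{equation}
\Sigma_c-\Sigma_u=2\,C^{(5)}(N,s)\,E^{(5)}(N;\sqrt s,m_b)\,A_T^+(N)\,E^{(4)}(N;m_b,\mu_0)\,D_{\rm ns}(N,\mu_0).\label{sigma}
\end{equation}
Here, $C^{(n_f)}$ is the sum of the transverse and longitudinal non-singlet coefficient functions at $\mu^2=s$, and
\begin{equation}
E^{(n_f)}(N;\mu_2,\mu_1)=\exp\left[-\int_{a(\mu_1)}^{a(\mu_2)}da\,
\frac{P_0+aP^+_{T,1}+a^2P^+_{T,2}+a^3P^+_{T,3}}{a\,(\beta_0+a\beta_1+a^2\beta_2+a^3\beta_3)}\right],
\end{equation}
where all quantities are taken with $n_f$ flavours and the splitting functions in Mellin space.

The three-loop coefficient functions \cite{HXYZ} and the four-loop splitting functions \cite{P3} each contribute to (\ref{sigma}) at relative order $a^3$. So does $A_T^{+(3)}$, which was the only unknown term of this order. With (\ref{main}) and (\ref{mom}), the perturbative error of (\ref{sigma}) is of relative order $a^4$, counting $a\ln(s/\mu_0^2)$ as being of order one. For comparison, it is of order $a^2$ in \cite{BKK} and of order $a^3$ with the kernels of \cite{BGN}. By (\ref{logs}), the prediction is independent of the matching scale to the same accuracy.

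The non-perturbative input cancels in the ratio of two energies. If $\sqrt{s_1}$ is treated with four flavours, as for the ARGUS data in \cite{BKK}, and $\sqrt{s_2}$ with five, then
\begin{equation}
\frac{(\Sigma_c-\Sigma_u)(N,s_2)}{(\Sigma_c-\Sigma_u)(N,s_1)}
=\frac{C^{(5)}(N,s_2)}{C^{(4)}(N,s_1)}\,E^{(5)}(N;\sqrt{s_2},m_b)\,A_T^+(N)\,E^{(4)}(N;m_b,\sqrt{s_1}).\label{R}
\end{equation}
This N$^3$LO relation between the two spectra involves only $\alpha_s$ and $m_b$. The inverse of $A_T^+$ likewise converts the five-flavour FF's measured at LEP1 into the four-flavour ones used for photoproduction.

Equations~(\ref{sigma}) and (\ref{R}) hold at leading power. They omit powers of $m_c^2/s$, $m_c^2/m_b^2$ and $m_b^2/s_2$, hadronic power corrections, and the bottom-loop effects that decouple in the four-flavour cross section. For orientation, (\ref{A2}) gives $A_T^{(2)}(N=2)=-\frac{128}{27}C_FT_F$, which lowers the second moment by about $0.1\%$ for $\alpha_s(m_b)=0.21$. We therefore do not expect the three-loop term to remove the tension discussed in \cite{ratio}.

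\section{Conclusions}

We have determined the non-singlet matching condition for FF's at a heavy-quark threshold to three loops, one order beyond the best previous result. The derivation rests on (\ref{identity}), by which the error of the direct continuation is a squared discontinuity. At three loops, this square involves only one-loop amplitudes with one unobserved parton, and it is scaleless in the light-quark channels. The kernel is then given by (\ref{main}), with the endpoint fixed by (\ref{mom}) and the scale dependence by (\ref{logs}). In the non-singlet sector, the connection between $D^{*\pm}$ spectra at different energies, established at NLO in \cite{BKK}, can now be made at N$^3$LO. Since the kernel does not depend on the observed hadron, it applies equally to light hadrons at the charm and bottom thresholds.

Several things have not been done. We have not written out the continued $C_F^2T_F$ and $C_AC_FT_F$ terms, which fill pages already in the spacelike case, nor have we evaluated them numerically or refitted the data. The singlet kernels remain to be found at three loops. For the transitions $g\to g$, $g\to q$ and $h\to g$, the one-loop discontinuity depends on $m$, so that the analogue of the right-hand side of (\ref{identity}) will have to be computed.

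\appendix
\section{Appendix: Continuation rules and splitting functions}

We use the harmonic polylogarithms $H_w$ of \cite{RV}, with $H_2=H_{0,1}$, $H_3=H_{0,0,1}$ and $H_{-2,0}=H_{0,-1,0}$. Put $G_w(z)=H_w(1/z-i0)$. Leading indices $1$ are first removed with the shuffle algebra. Then
\begin{gather}
G_0=-H_0,\qquad G_1=H_1+H_0-i\pi,\qquad G_{-1}=H_{-1}-H_0,\nonumber\\
G_{b,w}(z)=H_{b,w}(1)+\int_1^zdy\,g_b(y)\,G_w(y),\qquad b=0,-1,
\end{gather}
where $g_0=-1/y$ and $g_{-1}=1/(1+y)-1/y$. The real part in (\ref{main}) is to be taken after all products have been formed.

For the test of (\ref{pole}), we set $T_F=1/2$ and define $\ell_1=\ln(1-z)$, $\bar p=p(-z)$ and
\begin{align}
S_2&=\tfrac12\ell^2-\zeta_2-2H_{-1,0},\nonumber\\
k&=\tfrac53S_2+\tfrac32\zeta_3+\tfrac12\zeta_2\ell+\tfrac16\ell^3-2\zeta_2H_{-1}-H_3-H_{-2,0}-H_{-1,0,0}+2H_{-1,2}.
\end{align}
Under $z\to1/z$, the real parts transform as
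\begin{align}
\ell_1&\to\ell_1-\ell, & H_2&\to-H_2+2\zeta_2-\tfrac12\ell^2,\nonumber\\
H_{1,0,0}&\to H_{1,0,0}+\tfrac16\ell^3, & H_{-1,0}&\to-H_{-1,0}-\zeta_2+\tfrac12\ell^2,\nonumber\\
S_2&\to-S_2, & H_3&\to H_3+\tfrac16\ell^3-2\zeta_2\ell,\nonumber\\
k&\to-k+\ell S_2, & H_{2,0}&\to H_{2,0}+\tfrac16\ell^3+2\zeta_2\ell .\label{rules}
\end{align}
Each rule is checked by differentiating and by evaluating at $z=1$. The prefactors $p$ and $1-z$ are even under $\cC$, while $\bar p$ and $1+z$ are odd.

The two-loop timelike splitting function is \cite{BKK,CFP}
\begin{align}
\tfrac14P^+_{T,1}={}&C_AC_F\left[p\left(\tfrac{67}{18}-\zeta_2+\tfrac{11}{6}\ell+\tfrac12\ell^2\right)+\tfrac{14}{3}(1-z)-\bar pS_2\right]\nonumber\\
&+C_F^2\left[p\,\ell\left(\tfrac32-2\ell+2\ell_1\right)-(1-z)(1+\ell)+\tfrac12(1+z)(\ell^2-\ell)+2\bar pS_2\right]\nonumber\\
&-C_Fn_f\left[p\left(\tfrac59+\tfrac13\ell\right)+\tfrac23(1-z)\right].\label{P1}
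\end{align}
The $n_f$-dependent part of $P^+_{S,2}$ is $16\,(C_AC_Fn_fU_A+C_F^2n_fU_F+C_Fn_f^2U_n)$, where \cite{MVV}
\begin{align}
U_A={}&\tfrac16p\left[\tfrac{10}{3}\zeta_2-\tfrac{209}{36}-9\zeta_3+\left(2\zeta_2-\tfrac{167}{18}\right)\ell-\tfrac72\ell^2-\tfrac13\ell^3+3H_{1,0,0}-H_3\right]\nonumber\\
&+(1-z)\left[\tfrac13\zeta_2-\tfrac{257}{54}-\tfrac{17}{9}\ell-\tfrac1{24}\ell^2+\ell_1\right]\nonumber\\
&+(1+z)\left[\tfrac16\zeta_2+\tfrac12\ell+\tfrac1{24}\ell^2-\tfrac12H_2-\tfrac23H_{-1,0}\right]+\tfrac13\bar p\,k,\nonumber\\
U_F={}&\tfrac13p\left[5\zeta_3-\tfrac{55}{16}+\left(\tfrac58+\zeta_2\right)\ell+\tfrac34\ell^2-\tfrac16\ell^3+\tfrac{10}{3}\ell\ell_1-4H_{1,0,0}-2H_{2,0}-2H_3\right]\nonumber\\
&+(1-z)\left[-\tfrac{10}{9}+\tfrac19\ell-\tfrac13\ell^2-\tfrac43\ell_1+\tfrac23\ell\ell_1\right]\nonumber\\
&+(1+z)\left[-\tfrac{67}{72}\ell+\tfrac{7}{36}\ell^2+\tfrac1{12}\ell^3+\tfrac23H_2+\tfrac43H_{-1,0}\right]-\tfrac23\bar p\,k,\nonumber\\
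U_n={}&\tfrac1{18}p\left[\tfrac12\ell^2+\tfrac53\ell-\tfrac13\right]+(1-z)\left[\tfrac{13}{54}+\tfrac19\ell\right].
\end{align}
The $n_f$-dependent part of $P^+_{T,2}-P^+_{S,2}$ is $2\ell$ times the convolution of $P_0$ with the $n_f$ term of $P_1$ \cite{MMV}. It equals $16C_F^2n_fV$, with
\begin{align}
V={}&p\left[-\left(\tfrac{11}{12}+\tfrac23\zeta_2\right)\ell+\tfrac{11}{18}\ell^2+\tfrac13\ell^3-\tfrac{20}{9}\ell\ell_1-\tfrac23\ell^2\ell_1\right]\nonumber\\
&+(1-z)\left[\tfrac{13}{9}\ell+\ell^2-\tfrac43\ell\ell_1\right]-(1+z)\left[\tfrac59\ell^2+\tfrac16\ell^3\right].\label{V}
\end{align}
These expressions make the logarithmic terms of (\ref{main}) explicit for the plus combination. Applying (\ref{rules}), we find for the left-hand side of (\ref{pole})
\begin{align}
\cC U_A-U_A={}&p\left[\left(\tfrac{167}{54}-\tfrac13\zeta_2\right)\ell+\tfrac16\ell^3\right]+\tfrac{25}{9}(1-z)\ell-\tfrac13\bar p\,\ell S_2,\nonumber\\
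\cC U_F-U_F={}&p\left[-\left(\tfrac5{12}+\tfrac23\zeta_2\right)\ell+\tfrac{10}{9}\ell^2-\tfrac13\ell^3-\tfrac{20}{9}\ell\ell_1\right]\nonumber\\
&+(1-z)\left[\tfrac{10}{9}\ell+\tfrac23\ell^2-\tfrac43\ell\ell_1\right]-\tfrac{13}{18}(1+z)\ell^2+\tfrac23\bar p\,\ell S_2,\nonumber\\
\cC U_n-U_n={}&-\tfrac5{27}p\,\ell-\tfrac29(1-z)\ell .
\end{align}
Inserting (\ref{P1}) and (\ref{V}) into the right-hand side of (\ref{pole}) gives the same three functions.

\end{document}
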